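# Equality of pressures for hyperbolic measures from a three-point inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gelfert proved that, for a $C^{1+\beta}$ diffeomorphism, the pressure of the unstable Jacobian is the same whether it is computed from hyperbolic sets, from saddle points, or from hyperbolic measures. We give a short, complete proof that uses no horseshoe, shadowing or closing theorem. It rests on one inequality: in a suitable norm, every tangent vector is shorter by a definite factor than its image or its preimage. This inequality produces the periodic orbits and also shows that they are uniformly hyperbolic.

## 1. The theorem

Let $f$ be a $C^{1+\beta}$ diffeomorphism, $0<\beta\le1$, of a $d$-dimensional Riemannian manifold $M$, whose norm we write $|\cdot|_M$. Let $\Lambda$ be a compact locally maximal invariant set, so that $\Lambda=\bigcap_{n\in\mathbb Z}f^n(U)$ for an open set $U$.

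Let $\mathcal R$ be the set of Lyapunov regular points of $\Lambda$. For $x\in\mathcal R$, let $E^s_x$ and $E^u_x$ be the sums of the Oseledets spaces with negative and with positive exponents. Put
$$\varphi^u(x)=-\log\big|\operatorname{Jac}df_x|_{E^u_x}\big|,$$
with $\varphi^u(x)=0$ if $E^u_x=0$. Write $S_n\psi=\sum_{j=0}^{n-1}\psi\circ f^j$.

An ergodic probability measure $\mu$ on $\Lambda$ is *hyperbolic* if it has a positive exponent, a negative exponent, and no zero exponent. The least modulus of its exponents is $\chi(\mu)$.

For $\alpha>0$ and $0<c\le1$, consider the condition
$$|df^kv|_M\le c^{-1}e^{-k\alpha}|v|_M,\quad |df^{-k}w|_M\le c^{-1}e^{-k\alpha}|w|_M\qquad(v\in E^s,\ w\in E^u,\ k\ge1).\tag{1}$$
For invariant bundles, it says equivalently that $df^k$ expands $E^u$, and $df^{-k}$ expands $E^s$, by at least $ce^{k\alpha}$.

A *hyperbolic set* is a nonempty compact invariant set $K$ with a continuous invariant splitting $E^s\oplus E^u$ into nonzero bundles satisfying (1) for some $\alpha,c$. On such a set $\varphi^u$ is continuous, and $P_{f|K}(\varphi^u)$ denotes its topological pressure. That both bundles are nonzero is implicit in [G1]. Without this convention the theorem fails when $\Lambda$ consists of one sink and one saddle.

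Let $\mathrm{SFix}_{\alpha,c}(n)$ be the set of saddle points $p\in\Lambda$ with $f^np=p$ such that (1) holds at every point of the orbit of $p$. Put
$$Q(\alpha,c,n)=\sum_{p\in \mathrm{SFix}_{\alpha,c}(n)}e^{S_n\varphi^u(p)},$$
with an empty sum replaced by $\exp(n\inf_{\mathcal R}\varphi^u)$. The *saddle point pressure* [GW] is
$$P_{\rm SP}=\lim_{\alpha\to0}\ \lim_{c\to0}\ \limsup_{n\to\infty}\frac1n\log Q(\alpha,c,n).$$
The two limits are suprema, since $Q$ can only grow as $\alpha$ and $c$ decrease. Finally, put
$$P_{\rm set}=\sup_{K\subset\Lambda\text{ hyperbolic}}P_{f|K}(\varphi^u),\qquad P_{\rm meas}=\sup_{\mu\text{ hyperbolic}}\Big(h_\mu(f)+\int\varphi^u\,d\mu\Big).$$

**Theorem** (Gelfert [G1, Theorem 1]). *If $\Lambda$ carries a hyperbolic measure, then $P_{\rm set}=P_{\rm SP}=P_{\rm meas}$.*

### Previous proofs

The difficulty is to pass from a hyperbolic measure to uniformly hyperbolic orbits. In [G1] this is done by quoting the horseshoe constructions of Katok, Mendoza and Sánchez-Salas (see [K] and [KH, Supplement]) and extracting control of the unstable Jacobian from them. That proof also uses the periodic orbit formula for pressure, a separate argument for zero entropy, and an upper bound from [GW].

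Later horseshoe theorems state the Jacobian control explicitly. Sánchez-Salas [S] treats subadditive and superadditive potentials. Gelfert [G2, Theorem 1] approximates the entropy and the unstable Jacobian. Avila, Crovisier and Wilkinson [ACW, Theorem 3.3] approximate the entropy and all the exponents. The shortest route to the Theorem that I know in the literature is to quote one of these results. The work then lies in the horseshoe theorem and in the Pesin–Katok theory on which it is built.

### What is new

The contribution is the proof, which does that work directly and with fewer tools.

1. **One inequality replaces the hyperbolic geometry.** We use norms satisfying
$$\|v\|\le\lambda\max\{\|df^{-1}v\|,\|df\,v\|\},\qquad\lambda<1.$$
This condition mentions no splitting, and the triangle inequality shows that it survives perturbation. It gives both the existence and the uniform hyperbolicity of the periodic orbits. We need no angle estimates, continuity of the splitting on Pesin blocks, cones, graph transforms, admissible manifolds or rectangles.
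2. **No unstable spaces or exponents are approximated.** The Theorem needs only a one-sided bound on the Jacobian, which on periodic orbits takes one line.
3. **No horseshoe is built.** We count the saddles directly and prove the cycle $P_{\rm meas}\le P_{\rm SP}\le P_{\rm set}\le P_{\rm meas}$. This removes the symbolic coding, the periodic orbit formula and the separate zero entropy case.

Several underlying ideas are classical. Lemma 1 is a reduced form of Pesin's Lyapunov norm with the tempering kernel [KH, Supplement]. The three-point inequality is an adapted-norm form of uniform expansivity of linear maps; compare Mañé's quasi-Anosov condition [M]. Closing orbits by inverting a difference operator goes back to Anosov and Mather; see [DS] for a nonuniform version. Concatenating separated returning segments is Katok's idea [K], and we count them with the Brin–Katok formula as in [G2]. The potential $\psi$ of Section 4 appears in [G1] and [S].

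### Results used

We use Birkhoff's ergodic theorem, Poincaré recurrence, Brouwer's fixed point theorem, and the following four standard facts. Let $d_n(x,y)=\max_{0\le j<n}\operatorname{dist}(f^jx,f^jy)$, and let $B_n(x,\rho)$ be the closed $d_n$-ball in $\Lambda$.

- **Oseledets' theorem** [R]. For a hyperbolic $\mu$, the splitting $E^s\oplus E^u$ is defined, Borel and invariant on an invariant set of full measure. There, $\limsup_{k\to\infty}\frac1k\log|df^kv|_M\le-\chi(\mu)$ for $v\in E^s$, and likewise for $df^{-k}$ on $E^u$. Moreover, let $J_m(x)$ be the maximum of $\big|\operatorname{Jac}df^m_x|_E\big|$ over subspaces $E\subset T_xM$. Then $\frac1m\log J_m$ converges almost everywhere to the sum of the positive exponents, which equals $-\int\varphi^ud\mu$.
- **The Brin–Katok formula** [BK]. For an ergodic $\mu$ on $\Lambda$ and almost every $x$,
$$\lim_{\rho\to0}\liminf_{n\to\infty}-\tfrac1n\log\mu(B_n(x,\rho))=h_\mu(f).$$
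- **The variational principle** [W, Chapter 9]. For a compact invariant $K$ and continuous $\psi$, the pressure $P_{f|K}(\psi)$ is the supremum of $h_\nu(f)+\int\psi\,d\nu$ over ergodic $\nu$ on $K$.
- **Expansivity** [KH, Corollary 6.4.10]. For a hyperbolic set $K$ there is $\delta>0$ such that any distinct $x,y\in K$ satisfy $\operatorname{dist}(f^jx,f^jy)>\delta$ for some $j\in\mathbb Z$.

## 2. The norms

Split $\Lambda$ into finitely many Borel pieces, each relatively compact in the domain of a chosen chart. The *chart of* $x\in\Lambda$ is the chart of its piece. We use it to identify $T_xM$ with $\mathbb R^d$, with Euclidean norm $|\cdot|$, and to define the point $x+v$ for small $v$. Put
$$f_x(v)=f(x+v)-f(x),\qquad A_x=Df_x(0),$$
where the difference is taken in the chart of $f(x)$. Thus $A_x$ is $df_x$ in coordinates.

By compactness there are $r_0>0$ and $H\ge1$ such that, for $x\in\Lambda$ and $|v|\le r_0$, the vector $f_x(v)$ is defined and
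$$|A_x^{\pm1}|\le H,\qquad |Df_x(v)-A_x|\le H|v|^\beta.\tag{2}$$
We also take $H$ so large that Euclidean and Riemannian lengths at these points $x+v$ differ by a factor at most $H$.

**Lemma 1.** *Let $\mu$ be hyperbolic and $e^{-\chi(\mu)}<\lambda<1$. There are an invariant Borel set $X\subset\Lambda$ of full measure, a constant $L\ge1$, and a Borel family of norms $\|\cdot\|_x\ge|\cdot|$ on $\mathbb R^d$, such that for all $x\in X$:*

- (a) $\|v\|_x\le\lambda\max\{\|df^{-1}_xv\|_{f^{-1}x},\ \|df_xv\|_{fx}\}$ *for all $v$;*
- (b) $\lambda^{-1}\le\|A_x^{\pm1}\|\le L$;
- (c) $\|Df_x(v)-A_x\|\le L\|v\|_x^\beta$ *for $|v|\le r_0$.*

*Operator norms are taken with respect to $\|\cdot\|_x$ and $\|\cdot\|_{fx}$.*

*Proof.* Choose $\tau\in(e^{-\chi(\mu)},\lambda)$ and put $q=\lambda/\tau>1$. For $v=v^s+v^u\in E^s_x\oplus E^u_x$ define
$$|v|'_x=2\sup_{k\ge0}\ \tau^{-k}\max\{|df^kv^s|,\ |df^{-k}v^u|\}.$$
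By Oseledets' theorem this is a finite norm. It satisfies $|v|\le|v|'_x=\max\{|v^s|'_x,|v^u|'_x\}$. Shifting $k$ by one gives
$$|v^s|'_x\le\tau\,|df^{-1}v^s|'_{f^{-1}x},\qquad |v^u|'_x\le\tau\,|df\,v^u|'_{fx}.$$
So these norms satisfy (a) with $\tau$ in place of $\lambda$. Since both bundles are nonzero, they also satisfy the lower bound in (b), again with $\tau$. They satisfy the upper bound with $H$ in place of $L$, because each vector in the definition of $|df\,v|'_{fx}$ is the image under $df$ of the corresponding vector for $|v|'_x$.

To obtain (c) we rescale. Let $C(x)=\max_{|v|=1}|v|'_x\ge1$. By the upper bound just proved and (2),
$$|\log C(fx)-\log C(x)|\le2\log H.$$
Birkhoff's theorem, applied to this bounded difference, shows that $\frac1k\log C(f^kx)$ converges almost everywhere as $k\to+\infty$ and as $k\to-\infty$. Both limits are zero, by Poincaré recurrence to the sets $\{C\le\ell\}$, $\ell\in\mathbb N$. Hence
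$$R(x)=\sup_{k\in\mathbb Z}\ q^{-|k|}\,C(f^kx)^{1/\beta}$$
is finite on an invariant Borel set $X$ of full measure. It satisfies $1\le C\le R^\beta$ and $q^{-1}\le R(fx)/R(x)\le q$.

Set $\|v\|_x=R(x)|v|'_x$ and $L=q^2H$. The rescaling changes the constants in (a) and (b) by a factor at most $q$, so (a) and (b) hold. Since
$$R(x)|v|\le\|v\|_x\le R(x)^{1+\beta}|v|,$$
inequality (2) gives
$$\|(Df_x(v)-A_x)w\|_{fx}\le R(fx)^{1+\beta}H|v|^\beta|w|\le q^2H\,\|v\|_x^\beta\,\|w\|_x .$$
This is (c). ∎

## 3. Periodic orbits

**Lemma 2.** *Let $\mu$ be hyperbolic, $0<\alpha<\chi(\mu)$ and $\rho>0$. There are an invariant set $X\subset\Lambda$ of full measure, a countable Borel partition of $X$ into cells, and a constant $c(F)\in(0,1]$ for each finite $F\subset X$, with the following property.*

*Let $(x_j)_{j\in\mathbb Z}$ be a sequence in $F$, of any period $N$, such that $f(x_j)$ and $x_{j+1}$ lie in the same cell for every $j$. Then some $p\in\mathrm{SFix}_{\alpha,c(F)}(N)$ satisfies $\operatorname{dist}(f^jp,x_j)\le\rho$ for all $j$.*

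*Proof.* Put $\sigma=e^{-\alpha}$ and choose $e^{-\chi(\mu)}<\lambda<\theta<\sigma$. Apply Lemma 1, and put $\kappa=\theta/\lambda>1$ and $L_1=\kappa L$. Choose $r\in(0,r_0]$ so small that $Hr\le\rho$, that the closed $Hr$-neighbourhood of $\Lambda$ lies in $U$, and that
$$\eta:=2L_1^2r^\beta\quad\text{satisfies}\quad\theta+2\eta\le\sigma.$$

**The cells.** Partition $X$ so that any $x,y$ in the same cell have the same chart and satisfy, for all $v\in\mathbb R^d$,
$$\|v\|_x\le\kappa\|v\|_y,\qquad\|df_x^{-1}v\|_{f^{-1}x}\le\kappa\|df_y^{-1}v\|_{f^{-1}y},\qquad\|x-y\|_y\le r^{1+\beta}.\tag{3}$$
Countably many Borel cells suffice. Indeed, the norms on $\mathbb R^d$ form a separable metric space under the distance $\sup_{v\ne0}\big|\log(\|v\|/\|v\|')\big|$, which gives the first two conditions. On each resulting set the norms are bounded by a fixed multiple of $|\cdot|$, so subdividing it into sets of small diameter gives the third.

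**The basic inequality.** Let $(x_j)$ be as in the statement. Write $f_j=f_{x_j}$, $A_j=A_{x_j}$ and $\|\cdot\|_j=\|\cdot\|_{x_j}$. A vector with index $j$ is always measured in $\|\cdot\|_j$, and operator norms are taken accordingly. Lemma 1 and (3), applied to the pairs $f(x_{j-1}),x_j$ and $f(x_j),x_{j+1}$, give
$$\|v\|_j\le\theta\max\{\|A_{j-1}^{-1}v\|_{j-1},\ \|A_jv\|_{j+1}\}\quad\text{for all }v,\tag{4}$$
$$\theta^{-1}\le\|A_j^{\pm1}\|\le L_1,\qquad\|Df_j(v)-A_j\|\le L_1r^\beta\quad\text{for }\|v\|_j\le r.\tag{5}$$

For any sequence $w=(w_j)$ in $\mathbb R^d$, put $(Tw)_j=w_j-A_{j-1}w_{j-1}$. Then
$$A_{j-1}^{-1}w_j=w_{j-1}+A_{j-1}^{-1}(Tw)_j,\qquad A_jw_j=w_{j+1}-(Tw)_{j+1}.$$
Substituting in (4) gives
$$\|w_j\|\le\theta\max\{\|w_{j-1}\|,\|w_{j+1}\|\}+L_1\max\{\|(Tw)_j\|,\|(Tw)_{j+1}\|\}.\tag{6}$$

**The orbit exists.** Let $V$ be the finite-dimensional space of $N$-periodic sequences, with norm $\|w\|=\max_j\|w_j\|$. Taking the maximum over $j$ in (6) gives $(1-\theta)\|w\|\le L_1\|Tw\|$. So $T\colon V\to V$ is injective, hence invertible, and $\|T^{-1}\|\le L_1/(1-\theta)$.

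For $v\in V$ with $\|v\|\le r$, define $\Phi(v)\in V$ by
$$\Phi(v)_{j+1}=\big(f_j(v_j)-A_jv_j\big)+\big(f(x_j)-x_{j+1}\big).$$
The equation $Tv=\Phi(v)$ says exactly that $f(x_j+v_j)=x_{j+1}+v_{j+1}$ for all $j$. By (5), the mean value inequality and (3), we have $\|\Phi(v)\|\le2L_1r^{1+\beta}$. Hence
$$\|T^{-1}\Phi(v)\|\le\frac{\eta\, r}{1-\theta}\le r.$$
By Brouwer's theorem, $T^{-1}\Phi$ has a fixed point $v$ in the ball $\|v\|\le r$. The point $p=x_0+v_0$ satisfies $f^Np=p$ and $\operatorname{dist}(f^jp,x_j)\le Hr\le\rho$. Its orbit lies in $U$, so $p\in\Lambda$.

**The orbit is uniformly hyperbolic.** Let $w_0\in T_pM$, and write $w_j=df^j_pw_0$ in the chart of $x_j$. Then $w_{j+1}=D_jw_j$, where $D_j=Df_j(v_j)$. Put $a_j=\|w_j\|$. By (5), $L_1\|(Tw)_{j+1}\|\le\eta a_j$. So (6) gives
$$a_j\le(\theta+\eta)\max\{a_{j-1},a_{j+1}\}+\eta a_j.$$
Since $\theta+\eta\le\sigma(1-\eta)$, we obtain
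$$a_j\le\sigma\max\{a_{j-1},a_{j+1}\}\qquad(j\in\mathbb Z).\tag{7}$$

Suppose $a_j>\sigma a_{j-1}$ for some $j$. Then (7) forces $a_{j+1}\ge a_j/\sigma>\sigma a_j$, and by induction $a_{j+k}\ge\sigma^{-k}a_j\to\infty$. The same argument applies with time reversed. Therefore:

- if $(a_j)$ is bounded as $j\to+\infty$, then $a_j\le\sigma a_{j-1}$ for all $j$;
- if $(a_j)$ is bounded as $j\to-\infty$, then $a_j\le\sigma a_{j+1}$ for all $j$.

In particular, no nonzero vector has a bounded two-sided orbit. So $df^N_p$ has no eigenvalue of modulus one. The two statements then show that, along the orbit of $p$, every forward step contracts $E^s$ by $\sigma$ and every backward step contracts $E^u$ by $\sigma$.

As $F$ is finite, there is $C_F$ with $|\cdot|\le\|\cdot\|_x\le C_F|\cdot|$ for all $x\in F$. Hence (1) holds along the orbit with $c(F)=1/(H^2C_F)$, which does not depend on $N$.

**The orbit is a saddle.** By (5), $A_0$ stretches some nonzero vector by a factor at least $\theta^{-1}$ and another by a factor at most $\theta$, and $\|D_0-A_0\|\le\eta$. Since $\theta+\eta<1<\theta^{-1}-\eta$, the map $D_0$ lengthens the first vector and shortens the second. So neither $E^s_p$ nor $E^u_p$ is all of $T_pM$. ∎

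## 4. Counting saddles

**Proposition 3.** *Let $\mu$ be hyperbolic, $0<\alpha<\chi(\mu)$ and $\varepsilon>0$. Write $h=h_\mu(f)$ and $I=\int\varphi^ud\mu$. There are $c\in(0,1]$ and $n\ge1$ such that for every $k\ge1$,*
$$\sum_{p\in\mathrm{SFix}_{\alpha,c}(kn)}e^{S_{kn}\varphi^u(p)}\ \ge\ e^{kn(h+I-4\varepsilon)}.$$
*In particular, $\Lambda$ contains a saddle.*

*Proof.* **A continuous potential.** The functions $-\frac1m\log J_m$ are continuous and uniformly bounded on $\Lambda$, and they tend to $I$ almost everywhere. Fix $m$ so that $\psi=-\frac1m\log J_m$ satisfies $\int\psi\,d\mu>I-\varepsilon$.

At any saddle $y$, the definition of $J_m$ gives $m\psi(y)\le S_m\varphi^u(y)$. Summing over $y=p,fp,\dots,f^{N-1}p$ and dividing by $m$, we get
$$S_N\psi(p)\le S_N\varphi^u(p)\qquad\text{for every saddle }p\in\Lambda\text{ with }f^Np=p.\tag{8}$$

**Many returning segments.** By the Brin–Katok formula and Birkhoff's theorem, there are $\rho>0$, $n_0\ge1$ and a set $G$ of positive measure such that
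$$\mu(B_n(x,2\rho))\le e^{-n(h-\varepsilon)},\qquad S_n\psi(x)\ge n(I-\varepsilon)\qquad(x\in G,\ n\ge n_0).\tag{9}$$
Decreasing $\rho$ preserves (9). So we may assume that $|\psi(x)-\psi(y)|\le\varepsilon$ for $x,y\in\Lambda$ at distance at most $\rho$.

Apply Lemma 2, and choose a cell whose intersection $Y$ with $G$ has positive measure. By ergodicity, the Cesàro averages of $\mu(Y\cap f^{-n}Y)$ tend to $\mu(Y)^2>0$. So we can fix $n\ge n_0$ with
$$\mu(Y\cap f^{-n}Y)\ge e^{-n\varepsilon}.$$
Let $Z$ be a maximal subset of $Y\cap f^{-n}Y$ whose points have mutual $d_n$-distances greater than $2\rho$. It is finite by compactness of $\Lambda$. The balls $B_n(z,2\rho)$, $z\in Z$, cover $Y\cap f^{-n}Y$, so (9) gives
$$\#Z\ge e^{n(h-2\varepsilon)}.$$

**Concatenation.** Let $F=\bigcup_{j=0}^{n-1}f^j(Z)$ and $c=c(F)$. Given a word $(z_0,\dots,z_{k-1})\in Z^k$, define a $kn$-periodic sequence in $F$ by
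$$x_{in+j}=f^jz_i\qquad(0\le i<k,\ 0\le j<n).$$
For every $t$, the points $f(x_t)$ and $x_{t+1}$ are equal or both lie in $Y$. Lemma 2 gives $p\in\mathrm{SFix}_{\alpha,c}(kn)$ with $d_n(f^{in}p,z_i)\le\rho$ for each $i$.

Different words give different points $p$, by the separation of $Z$. So we obtain at least $e^{kn(h-2\varepsilon)}$ points. By (8), (9) and the choice of $\rho$, each of them satisfies
$$S_{kn}\varphi^u(p)\ge S_{kn}\psi(p)\ge kn(I-2\varepsilon).$$
The claimed bound follows. ∎

## 5. Proof of the Theorem

**$P_{\rm meas}\le P_{\rm SP}$.** In Proposition 3, let $k\to\infty$. This gives $P_{\rm SP}\ge h_\mu(f)+\int\varphi^ud\mu-4\varepsilon$ for every hyperbolic $\mu$ and every $\varepsilon>0$.

**$P_{\rm SP}\le P_{\rm set}$.** Let $K\subset\Lambda$ be the closure of $\bigcup_n\mathrm{SFix}_{\alpha,c}(n)$. It is compact and invariant. By Proposition 3, it is nonempty once $\alpha$ and $c$ are small.

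The set $K$ is hyperbolic. To see this, approximate $x\in K$ by these saddles and pass to a subsequence along which $E^s$ and $E^u$ converge. The limit spaces are nonzero and have complementary dimensions. They satisfy (1) and the expansion estimates stated after it. Hence they are complementary, and they consist exactly of the vectors with bounded forward orbit and with bounded backward orbit, respectively. This description shows that the splitting is unique and invariant. The same limit argument, applied to convergent sequences in $K$, shows that it is continuous.

By expansivity, there is $\delta>0$ such that, for every $n$, distinct fixed points of $f^n$ in $K$ have $d_n$-distance greater than $\delta$. By the definition of pressure through separated sets, the nonempty sums $Q(\alpha,c,n)$ therefore grow at exponential rate at most $P_{f|K}(\varphi^u)$. The value assigned to empty sums has rate $\inf_{\mathcal R}\varphi^u$, which is at most $P_{f|K}(\varphi^u)$ by the variational principle. Thus
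$$\limsup_{n\to\infty}\frac1n\log Q(\alpha,c,n)\le P_{f|K}(\varphi^u)\le P_{\rm set}.$$
Now let $c\to0$ and $\alpha\to0$.

**$P_{\rm set}\le P_{\rm meas}$.** On a hyperbolic set $K\subset\Lambda$, the function $\varphi^u$ is continuous and every ergodic measure is hyperbolic. The variational principle gives $P_{f|K}(\varphi^u)\le P_{\rm meas}$. ∎
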